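# Closure operators for arbitrary inverse monoids, and a Higman theorem for E-unitary and F-inverse monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szakács classified the $X$-generated $E$-unitary and $F$-inverse monoids over a group by closure operators on subgraphs of its Cayley graph. We strengthen this theorem in three ways. We remove the $E$-unitary hypothesis and classify all $X$-generated inverse monoids. We extend both halves of the theorem from a base group to an arbitrary base inverse monoid. Finally, we determine which closure operators correspond to submonoids of finitely presented $E$-unitary or $F$-inverse monoids. This gives Higman embedding theorems for both classes, with a single finitely presented target.

## 1. Introduction

### 1.1. Notation

Write $\tilde X=X\cup X^{-1}$, and write $w_S$ for the value of $w\in\tilde X^*$ in an $X$-generated inverse monoid $S$. A morphism is *canonical* if it respects the generators, and *pure* if only idempotents map to idempotents. The least group congruence is $\sigma$. An inverse monoid is *$F$-inverse* if the $\sigma$-class of each element $s$ has a greatest element $s^{\mathfrak m}$. These monoids form a variety in the *enriched signature* $(\cdot,1,{}^{-1},{}^{\mathfrak m})$ [AKS]. See [La] for background.

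An *$X$-graph* is a set with a partial injection $v\mapsto v\cdot x$ for each $x\in X$, viewed as a set of labelled edges. Words over $\tilde X$ then act by partial injections, and $w$ is *readable* at $v$ if $v\cdot w$ is defined. Morphisms preserve labelled edges. Subgraphs are nonempty and need not be induced.

The graph $\Gamma(S)$ has vertex set $S$, with $s\cdot x=sx_S$ whenever $s(xx^{-1})_S=s$. Its components are the Schützenberger graphs $\Gamma_e(S)$, where $e$ is idempotent and the vertex set is the $\mathcal R$-class of $e$. For a group, $\Gamma(S)$ is the Cayley graph.

A closure operator on a poset is *finitary* if it preserves directed joins, or equivalently if directed joins of closed elements are closed. We order closure operators pointwise, so $c\le c'$ if and only if every $c'$-closed element is $c$-closed. Posets are regarded as categories.

### 1.2. Previous results

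**Theorem** (Szakács [Sz, Theorem 4.7]). *Let $G$ be an $X$-generated group. The category $\mathcal E(X,G)$ of $X$-generated $E$-unitary inverse monoids with greatest group image $G$ is equivalent to the poset of $G$-invariant finitary closure operators on the connected subgraphs of $\Gamma(G)$. The corresponding category $\mathcal F(X,G)$ of $F$-inverse monoids in the enriched signature is equivalent to the poset of such operators on all subgraphs.*

The initial objects were found in [MM1] and [AKS]. Kudryavtseva and Lemut Furlani independently used closure operators on Cayley graphs [KL1] and later applied them to birestriction monoids [KL2]. Dolinka and Kudryavtseva applied the theorem to strongly $F$-inverse monoids [DK]. All these closure operators act on subgraphs of group Cayley graphs.

For pure extensions of an arbitrary inverse semigroup there are structure and embedding theorems [OC, Bi]. Lawson, Margolis and Steinberg constructed the freest pure expansion and the prefix expansion [LMS]. Stephen's procedure [St], extended in [MS], constructs graphs from a given inverse monoid, and graph immersions were related to free inverse monoids in [MM2].

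Belyaev [Be] proved that every recursively presented inverse semigroup embeds in a finitely presented one. That statement does not provide an $E$-unitary or $F$-inverse target.

### 1.3. New results

To my knowledge, the following four theorems are new.

**Removing the $E$-unitary hypothesis.** We replace subgraphs by immersions, and translations by coverings. Let $\mathcal I(G)$ be the set of isomorphism classes of connected rooted $X$-graphs that admit a rooted morphism to $(\Gamma(G),1)$. Put $\Lambda\le\Lambda'$ if there is a rooted morphism $\Lambda\to\Lambda'$.

A *covering* is a morphism $\pi$ of connected $X$-graphs, with roots ignored, such that every letter of $\tilde X$ readable at $\pi(v)$ is readable at $v$. A closure operator on $\mathcal I(G)$ is *covering-invariant* if every member of $\mathcal I(G)$ covered by a closed member is closed.

**Theorem A.** *Let $G$ be an $X$-generated group. The category of all $X$-generated inverse monoids that map canonically onto $G$ is equivalent to the poset of covering-invariant finitary closure operators on $\mathcal I(G)$.*

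*The monoid has greatest group image $G$ if and only if the closure of the Cayley tree of the free group on $X$ is $\Gamma(G)$. It belongs to $\mathcal E(X,G)$ if and only if the closures of all finite trees embed in $\Gamma(G)$.*

Taking $G=1$ classifies all $X$-generated inverse monoids.

**Removing the hypothesis that the base is a group.** Let $T$ be an $X$-generated inverse monoid. Call a surjective morphism $\varphi:S\to T$ *residuated* if $\{s:\varphi(s)\le t\}$ has a greatest element $m(t)$ for every $t\in T$ (compare the $F$-morphisms of [LMS]). Define two categories.

* $\mathcal E(X,T)$ consists of the $X$-generated inverse monoids with a pure canonical morphism onto $T$. Its morphisms are the canonical ones.
* $\mathcal F(X,T)$ consists of the residuated morphisms $S\to T$, together with a lift of $X\to T$ to $S$, such that $X\cup m(T)$ generates $S$. Its morphisms respect $X$ and every $m(t)$.

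Let $\operatorname{Sub}(T)$ be the poset of subgraphs of $\Gamma(T)$ that lie in a single component. Call a connected subgraph $\Delta$ *essential* if some word $w$ is readable in $\Delta$ at some vertex $p$ with $(ww^{-1})_T=p^{-1}p$. Let $\operatorname{Ess}(T)$ be the poset of essential subgraphs.

The monoid $T$ acts on $\Gamma(T)$ by left multiplication. A closure operator $c$ on either poset is *invariant* if, for all members $\Delta,\Xi$ and all $t\in T$,
$$t\Delta\subseteq\Xi\quad\Longrightarrow\quad t(\Delta^c)\subseteq\Xi^c .$$

**Theorem B.** *Let $T$ be any $X$-generated inverse monoid.*

(a) *$\mathcal E(X,T)$ is equivalent to the poset of invariant finitary closure operators on $\operatorname{Ess}(T)$.*

(b) *$\mathcal F(X,T)$ is equivalent to the poset of invariant finitary closure operators on $\operatorname{Sub}(T)$.*

*The monoid corresponding to $c$ consists of the pairs $(\Delta,t)$ in which $\Delta$ is the closure of a finite member of the poset and $tt^{-1},t\in\Delta$. Its product is*
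$$(\Delta,s)(\Xi,t)=\Big(\big(st(st)^{-1}\Delta\cup s\Xi\big)^c,\ st\Big).$$

If $T$ is a group, every connected subgraph is essential, invariance is the usual invariance, and the residuated extensions are the $F$-inverse monoids with greatest group image $T$. Thus Szakács's theorem is the group case of Theorem B.

**Finite presentability.** An inverse monoid is *recursively presented* on a finite or countable alphabet $A=\{a_1,a_2,\dots\}$ if equality of words is recursively enumerable (r.e.). In the enriched signature we use terms in place of words. A morphism is *computable* if words for the images of the generators can be computed. Given $\varphi:S\to T$, call $s\in S$ *$\varphi$-greatest* if it is the greatest element of $\{s':\varphi(s')\le\varphi(s)\}$.

**Theorem C.** *Let $T$ be a finitely presented inverse monoid, let $S$ be recursively presented on $A$, and let $\varphi:S\to T$ be a computable pure morphism, not necessarily onto. Let $J\subseteq A$ be a decidable set of letters representing $\varphi$-greatest elements. Then there are a finitely presented inverse monoid $W$, a residuated morphism $\theta:W\to T\times\mathbb Z^4$, and an embedding $\iota:S\to W$ such that*
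$$\theta\iota(s)=(\varphi(s),0)\quad(s\in S),\qquad \iota(a)=m(\varphi(a),0)\quad(a\in J).$$
*If $T$ is a group, then $W$ is $F$-inverse with greatest group image $T\times\mathbb Z^4$, and the same finite presentation defines $W$ in the enriched signature.*

For a word or enriched term $u$, let $\langle u\rangle$ be the subgraph of $\Gamma(G)$ traced by $u$ from $1$, where a factor $v^{\mathfrak m}$ is a jump by $v_G$ that contributes only its endpoints. Call $c$ *enumerable* if the relation $\langle v\rangle\subseteq\langle u\rangle^c$ is r.e.

**Theorem D.** *There is an $F$-inverse monoid $U$, finitely presented in both signatures, with the following property. Let $X$ be finite, let $G$ be an $X$-generated group, and let $S\in\mathcal E(X,G)$ have closure operator $c_S$. The following are equivalent.*

1. *$G$ is recursively presented and $c_S$ is enumerable.*
2. *$S$ is recursively presented.*
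3. *$S$ embeds in a finitely presented inverse monoid that is $E$-unitary.*
4. *$S$ embeds in $U$.*

*The same holds for $S\in\mathcal F(X,G)$, with "$F$-inverse" in (3) and with all presentations and embeddings taken in the enriched signature.*

## 2. Preliminaries

An $X$-graph is a *model* of $S$ if words that are equal in $S$ act equally on it. It suffices to check this for a set of defining relations. Elements of $S$ act on every model. Note also that two morphisms from a connected $X$-graph that agree at one vertex are equal.

The next two lemmas are standard; compare [La, St].

**Lemma 1.** *Let $S$ be an $X$-generated inverse monoid.*

(a) *$\Gamma(S)$ is a model of $S$ on which $S$ acts faithfully. If $s\mathrel{\mathcal R}s'$, then $s\cdot a=s'$ if and only if $s^{-1}s'\le a$.*

(b) *Left multiplications are endomorphisms of $\Gamma(S)$.*

(c) *If $\Lambda$ is a model of $S$, $e$ is idempotent and $o\cdot e$ is defined, then there is a morphism $\Gamma_e(S)\to\Lambda$ sending $e$ to $o$.*

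*Proof.* The action on $\Gamma(S)$ is the faithful Wagner–Preston action: $s\cdot a$ is defined exactly when $s^{-1}s\le aa^{-1}$, and then equals $sa$. If $s\cdot a=s'$, then $s^{-1}s'=s^{-1}sa\le a$. The converse follows from $s\cdot(s^{-1}s')=s'$. Part (b) is immediate from the definition. For (c), use $s\mapsto o\cdot s$, which is defined because $ss^{-1}=e$. ∎

In particular, a canonical morphism $S\to S'$ exists if and only if $\Gamma(S')$ is a model of $S$.

**Lemma 2.** *Let $\varphi:S\to T$ be a morphism.*

(a) *If $\varphi$ is pure, it is injective on each $\mathcal R$-class.*

(b) *If $a$ is $\varphi$-greatest, $s\mathrel{\mathcal R}s'$ and $\varphi(s)\cdot\varphi(a)=\varphi(s')$, then $s\cdot a=s'$.*

(c) *If $\varphi$ is residuated, then it is pure and $\varphi(m(t))=t$. In particular, $m(t)$ is $\varphi$-greatest.*

*Proof.* (a) If $s\mathrel{\mathcal R}s'$ and $\varphi(s)=\varphi(s')$, then $s^{-1}s'\le1$ by purity. Hence $s'=s\cdot1=s$.

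(b) By Lemma 1(a), $\varphi(s^{-1}s')\le\varphi(a)$. Thus $s^{-1}s'\le a$, and $s\cdot a=s'$.

(c) Choose $s$ with $\varphi(s)=t$. Then $s\le m(t)$, so $t\le\varphi(m(t))\le t$. Also $1\le m(1)$ forces $m(1)=1$. Hence $\varphi(s)\le1$ implies $s\le1$. ∎

## 3. Proof of Theorem A

For a connected rooted graph $(\Lambda,o)$, put $L(\Lambda)=\{u:o\cdot u=o\}$. Two words $u,v$ lead from $o$ to the same vertex exactly when $uv^{-1}\in L(\Lambda)$. Hence $\Lambda\le\Lambda'$ if and only if $L(\Lambda)\subseteq L(\Lambda')$.

The poset $\mathcal I(G)$ is a complete lattice with top $\Gamma(G)$. Nonempty meets are root components of direct products, and directed joins are direct limits.

Let $M_w$ be the Munn tree of $w$, that is, the rooted subtree of the Cayley tree traced by $w$. Every finite tree in $\mathcal I(G)$ has this form. We have $M_w\le(\Lambda,o)$ exactly when $o\cdot w$ is defined.

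**From monoids to operators.** Let $S$ map canonically onto $G$. The models of $S$ in $\mathcal I(G)$ include $\Gamma(G)$ and are closed under meets. They are closed under directed joins, since a finite path in a direct limit comes from some stage. They are closed under covering images, since coverings are surjective and paths lift. They are therefore the closed elements of a covering-invariant finitary closure operator $c_S$.

The graphs $(\Gamma_e(S),e)$ belong to $\mathcal I(G)$ and are $c_S$-closed. By the remark after Lemma 1, $c_S\le c_{S'}$ if and only if there is a canonical morphism $S\to S'$.

**Every operator arises.** Let $c$ be covering-invariant and finitary. Closedness does not depend on the root, because identity maps are coverings. Let $S$ be the inverse monoid of partial injections generated by $X$ on the disjoint union of all closed graphs. Since $\Gamma(G)$ is closed, $S$ maps canonically onto $G$. Every closed graph is a model of $S$. We must prove the converse.

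We first show that
$$M_w^c=(\Gamma_e(S),e),\qquad\text{where }e=(ww^{-1})_S. \tag{3.1}$$
Lemma 1(c) gives $(\Gamma_e(S),e)\le M_w^c$. Conversely, let $u\in L(M_w^c)$. If $w$ is readable at a vertex $v$ of a closed graph $\Lambda$, then $(\Lambda,v)$ is closed and lies above $M_w$. It therefore lies above $M_w^c$, so $v\cdot u=v$. By the definition of $S$, this means that $u_S\ge e$. Thus $e\cdot u=e$, which proves (3.1).

Now let $(\Lambda,o)\in\mathcal I(G)$ be a model of $S$. The idempotents $e$ for which $o\cdot e$ is defined are closed under products. By Lemma 1(c), the corresponding graphs $(\Gamma_e(S),e)$ form a directed family below $\Lambda$. Their join $\Lambda'$ is closed, by (3.1) and finitarity.

Every word readable at $o$ is readable at the root of $\Lambda'$. Applying this to words $ux$ with $x\in\tilde X$ shows that $\Lambda'\to\Lambda$ is a covering. Hence $\Lambda$ is closed, and $c=c_S$.

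**The last two assertions.** The Cayley tree is the directed join of the Munn trees. By (3.1), its closure is the directed join of all the graphs $(\Gamma_e(S),e)$. A word $u$ fixes the root of this join exactly when $u_S$ lies above an idempotent, that is, when $u=1$ in $S/\sigma$. So this closure is $\Gamma(S/\sigma)$.

Finally, by (3.1), the closures of finite trees embed in $\Gamma(G)$ exactly when $S\to G$ is injective on $\mathcal R$-classes. This is equivalent to purity, by Lemma 2(a) and the relation $s\mathrel{\mathcal R}ss^{-1}$. ∎

**Remark.** Invariance under change of root would not suffice. For $X=\{x\}$ and $G=1$, declare only the bi-infinite line and the one-vertex loop closed. The resulting operator is finitary and independent of roots. It comes from no monoid, because the line covers every finite cycle.

## 4. Proof of Theorem B

We prove both parts together. In case (a), put $A=X$ and $P=\operatorname{Ess}(T)$. In case (b), put $A=X\sqcup\{[t]:t\in T\}$ and $P=\operatorname{Sub}(T)$. The letter $[t]$ represents $t$ in $T$, and represents $m(t)$ in an object $S$. In both cases, objects are $A$-generated, their maps onto $T$ are pure and canonical, and morphisms are the $A$-canonical ones. The additional letters play the role of the jumps of [AKS] and the additional generators of [KL1].

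For an $X$-subgraph $\Delta$ of $\Gamma(T)$, define an $A$-graph $\Delta^+$. In case (a) it is $\Delta$. In case (b) we add all $[t]$-edges of the $A$-graph $\Gamma(T)$ whose endpoints lie in $\Delta$.

In both cases, $\Delta\in P$ if and only if $\Delta^+$ is connected and some $w\in\tilde A^*$ is readable in $\Delta^+$ at a vertex $p$ with $(ww^{-1})_T=p^{-1}p$. Indeed, in case (b) one can take $w=[p^{-1}p]$. It follows that a subgraph $\Xi$ containing a member of $P$ belongs to $P$ whenever $\Xi^+$ is connected. It also follows that each member of $P$ is a directed union of finite members.

For $w\in\tilde A^*$, put $e_w=(ww^{-1})_T$. Let $\langle w\rangle\in P$ consist of the vertices and $X$-edges of the path labelled $w$ from $e_w$ to $w_T$. If $p\cdot w$ is defined in $\Gamma(T)$, then $pe_w=p$, so the path labelled $w$ at $p$ traces $p\langle w\rangle$.

**Lemma 3.** *Let $F\in P$ be finite, with vertices $p,q$. There is a word $w$ with $e_w=p^{-1}p$, $p\cdot w=q$ and $F=p\langle w\rangle$. For every invariant closure operator $c$, we then have $F^c=p(\langle w\rangle^c)$.*

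*Proof.* Choose $w_0$ readable in $F^+$ at a vertex $r$ with $e_{w_0}=r^{-1}r$. Let $u$ label a path from $p$ to $r$ in $F^+$. Since $p=ru_T^{-1}$,
$$e_{uw_0}=u_Tr^{-1}ru_T^{-1}=p^{-1}p.$$
Extend the path $uw_0$ inside $F^+$ so that it traces all of $F$ and ends at $q$. Its label $w$ satisfies $p^{-1}p\le e_w\le e_{uw_0}=p^{-1}p$.

Thus $F=p\langle w\rangle$ and $\langle w\rangle=p^{-1}F$. Invariance gives $p(\langle w\rangle^c)\subseteq F^c$ and $p^{-1}(F^c)\subseteq\langle w\rangle^c$. Since $pp^{-1}$ fixes the component of $p$ pointwise, equality follows. ∎

**Step 1: the operator of an object.** Let $\varphi:S\to T$ be an object. Call $\Delta\in P$ closed if $\Delta^+$ is a model of $S$. Directed unions of closed members are closed.

Suppose that $\Delta\in P$ and that $t_i\Delta\subseteq\Xi_i$ for a family of elements $t_i\in T$ and closed members $\Xi_i$. We claim that some closed $\Theta\supseteq\Delta$ satisfies $t_i\Theta\subseteq\Xi_i$ for all $i$.

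Let $\Theta_0$ consist of the vertices and $X$-edges of $\Gamma(T)$ that each $t_i$ maps into $\Xi_i$. A path in the $A$-graph $\Gamma(T)$ lies in $\Theta_0^+$ exactly when each $t_i$ maps it into $\Xi_i^+$. Since $\Gamma(T)$ and all the $\Xi_i^+$ are models of $S$, so is $\Theta_0^+$. Its component containing $\Delta$ gives the required $\Theta$.

Apply the claim with every $t_i=1$ and with $\Xi_i$ ranging over all closed members containing $\Delta$. This gives a least closed member $\Delta^{c_S}$ containing $\Delta$. Applying the claim to a single pair $(t,\Xi^{c_S})$ shows that the finitary closure operator $c_S$ is invariant.

**Step 2: Schützenberger graphs.** Let $f=(ww^{-1})_S$. Let $D_f$ be the image under $\varphi$ of the vertices and $X$-edges of the $A$-graph $\Gamma_f(S)$. By Lemma 2, $\varphi$ is an isomorphism $\Gamma_f(S)\to D_f^+$; part (b) of that lemma accounts for the $[t]$-edges. Hence $D_f$ is a closed member of $P$ containing $\langle w\rangle$.

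If $\Xi$ is any closed member containing $\langle w\rangle$, Lemma 1(c) gives a morphism $\Gamma_f(S)\to\Xi^+$ sending $f$ to $e_w$. It must agree with $\varphi$, so $D_f\subseteq\Xi$. Therefore
$$\langle w\rangle^{c_S}=D_f,\qquad D_f^+\cong\Gamma_f(S). \tag{4.1}$$

If $c_S\le c_{S'}$, then (4.1) shows that $\Gamma(S')$ is a model of $S$, so there is a morphism $S\to S'$. The converse is immediate. Thus $S\mapsto c_S$ is full and faithful.

**Step 3: every operator arises.** Let $c$ be invariant and finitary. Let $S$ be the inverse monoid generated by the action of $A$ on the disjoint union of the graphs $\Delta^+$, where $\Delta$ is $c$-closed. The components of $\Gamma(T)$ are maximal in $P$, and hence closed. So there is a canonical morphism $\varphi:S\to T$. We claim:
$$\text{if $u$ labels a path from $e_w$ to $w_T$ in $(\langle w\rangle^c)^+$, then }u_S\ge w_S. \tag{4.2}$$

Indeed, let $\Delta$ be $c$-closed and let $w$ be readable in $\Delta^+$ at $p$. Then $p\langle w\rangle\subseteq\Delta$, so $p(\langle w\rangle^c)\subseteq\Delta$ by invariance. Multiplying the given path by $p$ shows that $p\cdot u=pw_T=p\cdot w$ in $\Delta^+$. This proves (4.2).

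If $w_T$ is idempotent, then $w_T=e_w$, and (4.2) with $u$ empty gives $w_S\le1$. So $\varphi$ is pure.

In case (b), suppose $w_T\le t$. By Lemma 1(a) there is a $[t]$-edge from $e_w$ to $w_T$, so (4.2) gives $w_S\le[t]_S$. Hence $\varphi$ is residuated, with $m(t)=[t]_S$. In both cases, $S$ is an object of the category.

Every $c$-closed graph is $c_S$-closed, so $\langle w\rangle^{c_S}\subseteq\langle w\rangle^c$. Conversely, each vertex or edge of $\langle w\rangle^c$ lies on a path as in (4.2). Its label $u$ satisfies $u_S\ge w_S$, so that path also lies in the model $(\langle w\rangle^{c_S})^+$.

Thus $c$ and $c_S$ agree on every $\langle w\rangle$. By Lemma 3 they agree on the finite members of $P$, and by finitarity they agree everywhere.

**Step 4: the explicit model.** By (4.1), the map $w_S\mapsto(\langle w\rangle^c,w_T)$ is well defined. If $u_S$ and $v_S$ have the same image, then $v$ labels a path from $(uu^{-1})_S$ to $u_S$ in $\Gamma(S)$. So $v_S\ge u_S$, and equality follows by symmetry.

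Given a pair $(\Delta,t)$ as in the theorem, choose a finite $F\in P$ that contains $tt^{-1}$ and $t$ and has closure $\Delta$. Lemma 3, with $p=tt^{-1}$ and $q=t$, gives a word $w$ with $\langle w\rangle=F$ and $w_T=t$. So the map is bijective.

Finally, $\langle uv\rangle=e_{uv}\langle u\rangle\cup u_T\langle v\rangle$. By invariance,
$$\langle uv\rangle\subseteq e_{uv}(\langle u\rangle^c)\cup u_T(\langle v\rangle^c)\subseteq\langle uv\rangle^c .$$
The middle graph belongs to $P$, since its two parts have connected $A$-graphs and share the vertex $e_{uv}u_T=u_Te_v$. Taking closures gives the product formula. ∎

**Remark.** Part (a) is false with all connected subgraphs in place of the essential ones. Take $X=\{x\}$ and $T=\{1,x\}$ with $x^2=x$. The only object of $\mathcal E(X,T)$ is $T$. But the connected subgraphs admit two distinct invariant finitary closure operators: the identity, and the operator sending each subgraph to its component.

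## 5. Proof of Theorem C

We encode the Schützenberger graphs of $S$ by marks on the Schützenberger graphs of $T\times\mathbb Z^3$. One integer coordinate indexes the generators of $S$. The other two are the counters of a machine that enforces the relations of $S$ by finitely many local rules. A right invertible letter $\tau$, which gives the fourth coordinate, separates the copy of $S$ from this computation.

Computing in additional lattice directions is familiar from symbolic dynamics [Ho]. Conjugation by a right invertible letter is used in [Gr].

### 5.1. The code and the machine

Let $B$ be a finite generating set of $T$. Put $T_1=T\times\mathbb Z^3$ and $Y=B\cup\{k,d_1,d_2\}$, where $k,d_1,d_2$ form the standard basis of $\mathbb Z^3$. A finite presentation of $T_1$ on $Y$ is obtained from one of $T$ by making $k,d_1,d_2$ central units.

For $a\in A$, compute a word $\beta(a)\in\tilde B^*$ representing $\varphi(a)$. Let $\Sigma=\tilde B\cup\{k,k^{-1},p\}$, where $p$ is a new letter whose formal inverse is $p$. For $a=a_n$, where $n\ge1$, define
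$$\bar a=\begin{cases}p\,\beta(a)\,p,&a\in J,\\ p\,k^npk^{-n}\,\beta(a)\,p,&a\notin J,\end{cases}\qquad \overline{a^{-1}}=\bar a^{-1}.$$
For a word $w=x_1\cdots x_r$ over $\tilde A$, put $\bar w=p\,\bar x_1\cdots\bar x_r$. Deleting all letters $p$ from $\bar w$ leaves a word representing $(\varphi(w_S),0)\in T_1$.

The language
$$\mathcal L=\{\bar u\bar u^{-1}\pi:\ u_S=v_S\text{ and }\pi p\text{ is a prefix of }\bar v\}\subseteq\Sigma^*$$
is r.e.

Introduce a letter $h_g$ for each $g\in N=\{k^{\pm1},d_1^{\pm1},d_2^{\pm1}\}$. Let $\Sigma'$ consist of $\Sigma$ and the letters $g,h_g$ for $g\in\{d_1^{\pm1},d_2^{\pm1}\}$. Call a word $\alpha$ over $\Sigma'$ *valid* if each occurrence of a letter $h_g$ is preceded by at least as many letters $g$ as letters $g^{-1}$. Write $\alpha_\Sigma$ for the word obtained by deleting the letters outside $\Sigma$.

Every r.e. language is accepted by a two-counter machine with one-way input ([Mi]; see [HMU, §8.5]). Consequently there is a finite nondeterministic automaton, with state set $Q$ and transitions labelled by words over $\Sigma'$, such that
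$$\mathcal L=\{\alpha_\Sigma:\ \alpha\text{ is valid and labels a run from }q_{\rm in}\text{ to }q_{\rm out}\}. \tag{5.1}$$
To obtain this form, record a change of counter $i$ by $d_i^{\pm1}$, a zero test by $h_{d_i}h_{d_i^{-1}}$, and a positivity test by $d_i^{-1}h_{d_i}d_i$. The next input letter, or the end of the input, is guessed in the finite control.

### 5.2. The presentation

Call $p$, the six letters $h_g$, and the states in $Q$ *marks*. Put $z=\prod_{g\in N}h_g$. The inverse monoid $W$ is generated by $Y$, the marks, and two further letters $f,\tau$. Its relations are the following, where $e\le e'$ abbreviates $e=ee'$.

**(W1)** The marks and $f$ are idempotent. The letter $f$ is a two-sided identity for each mark and each $y\in Y$. For every defining relation $u=v$ of $T_1$, we impose $fu=fv$.

**(W2)** $\tau\tau^{-1}=1$, $\ \tau^{-1}\tau=pz$, and $y\tau=f\tau y$ for $y\in\tilde Y$.

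**(W3)** $pd_i=d_ip$ for $i=1,2$, and $h_gy=h_gyh_g$ for $g\in N$ and $y\in\tilde Y\setminus\{g^{-1}\}$.

**(W4)** $pz\le q_{\rm in}$, $\ q_{\rm out}\le p$, and $q\alpha=q\alpha q'$ for every transition $q\xrightarrow{\alpha}q'$.

This presentation is finite. By (W1) there is a morphism $T_1\to fWf$, written $t\mapsto\hat t$, with $\hat 1=f$. Since $\tau=\tau pz$, we have
$$\tau p=\tau z=\tau f=\tau. \tag{5.2}$$

We say that a vertex of a model *carries* an idempotent if that idempotent is defined there. For example, (W3) says that $h_g$ propagates along every $\tilde Y$-edge not labelled $g^{-1}$.

### 5.3. Residuation

Define $\theta:W\to T_1\times\mathbb Z=T\times\mathbb Z^4$ by $y\mapsto(y,0)$ and $\tau\mapsto(1,1)$, sending $f$ and the marks to the identity. This respects the relations and is surjective.

By (W2), (5.2) and induction on word length, $\hat t\tau=f\tau\hat t$ for all $t\in T_1$. Hence $\hat t=f\tau\hat t\tau^{-1}$. Together with (5.2), this shows that
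$$m(t,n)=\tau^i\,\hat t\,\tau^{-j}\qquad(i,j\ge1,\ i-j=n) \tag{5.3}$$
does not depend on the choice of $i,j$.

The map $m$ is order preserving, and $\theta m$ is the identity. Moreover $m(\xi)m(\eta)\le m(\xi\eta)$. To see this, choose the two middle exponents equal and use
$$\tau^i\hat s\,(\tau^{-j}\tau^j)\,\hat t\tau^{-l}\le\tau^i\,\widehat{st}\,\tau^{-l}.$$

The marks and $f$ lie below $1=m(1,0)$. Also $y=f\tau y\tau^{-1}\le m(y,0)$ for $y\in\tilde Y$, and $\tau^{\pm1}=m(1,\pm1)$. By induction, $w\le m(\theta(w))$ for every $w\in W$. Thus $\theta(w)\le\xi$ implies $w\le m(\xi)$, and $\theta$ is residuated.

### 5.4. The morphism $\iota$

For $a\in\tilde A$, put $\iota(a)=\tau\bar a\tau^{-1}$, and extend $\iota$ multiplicatively to words. Note that $\iota(a^{-1})=\iota(a)^{-1}$.

For $b\in B$, apply (W3) to $b$, and apply it to $b^{-1}$ and invert. This gives $h_gb=h_gbh_g=bh_g$. So $z$ commutes with $\tilde B$. It also commutes with the idempotents $p$ and $k^npk^{-n}$, and hence with every $\bar a$. By (W2) and (5.2),
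$$\iota(w)=\tau\bar w\tau^{-1}\qquad(w\in\tilde A^*). \tag{5.4}$$
In particular, $\theta\iota(w)=(\varphi(w_S),0)$. For $a\in J$ we have $\iota(a)=\tau\beta(a)\tau^{-1}=m(\varphi(a),0)$.

**Lemma 4.** *In a model of $W$, suppose that $o$ carries $pz$ and that $\gamma\in\mathcal L$ is readable at $o$. Then $o\cdot\gamma$ carries $p$.*

*Proof.* Choose $\alpha$ as in (5.1) with $\alpha_\Sigma=\gamma$. The letters $d_1,d_2$ act as commuting permutations of the vertices carrying $f$, and they commute with the letters of $\Sigma$. We show by induction that every prefix $\alpha'$ of $\alpha$ is readable at $o$, and that
$$o\cdot\alpha'=o\cdot\alpha'_\Sigma d_1^id_2^j,$$
where $i,j$ are the exponent sums of $d_1,d_2$ in $\alpha'$.

Only a next letter $h_g$ needs an argument. Deleting the letters $p$ from $\alpha'_\Sigma d_1^id_2^j$ gives a word over $\tilde Y$ leading from $o$ to the current vertex. By validity, this word does not contain $g^{-1}$. Since $o$ carries $h_g$, so does the current vertex, by (W3). This completes the induction.

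By (W4), $o\cdot\alpha$ carries $q_{\rm out}$, and hence $p$. Since $p$ commutes with $d_1$ and $d_2$, the vertex $o\cdot\gamma$ also carries $p$. ∎

Now suppose $u_S=v_S$. Let $o$ be a vertex of $\Gamma(W)$ that carries $pz$ and at which $\bar u$ is readable. After deletion of the letters $p$, the words $\bar u$ and $\bar v$ are equal in $T_1$. So the word $\bar v$ with its letters $p$ deleted leads from $o$ to $o\cdot\bar u$.

If $\bar v$ were not readable at $o$, its longest readable prefix $\pi$ would therefore be followed by $p$. But $\bar u\bar u^{-1}\pi\in\mathcal L$, so Lemma 4 shows that $o\cdot\pi$ carries $p$, a contradiction. Hence $o\cdot\bar v=o\cdot\bar u$.

By symmetry and faithfulness, $pz\bar u=pz\bar v$ in $W$. By (5.2) and (5.4), $\iota(u)=\iota(v)$. Thus $\iota$ defines a morphism $S\to W$.

### 5.5. Injectivity

Fix an $\mathcal R$-class $R$ of $S$. By Lemma 2(a), $\varphi$ embeds $R$ in an $\mathcal R$-class $R'$ of $T$. We construct a model of $W$ containing $R$, such that $\iota(w)$ acts on $R$ as $w$ does.

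The model has levels $0,1,2,\dots$. Level $0$ is $R$. It has no $Y$-edges, and its vertices carry neither $f$ nor any mark. Every positive level is a copy of the Schützenberger graph $R'\times\mathbb Z^3$ of $T_1$, and all its vertices carry $f$.

For $s\in R$, let $s^*$ be the vertex $(\varphi(s),0,0,0)$ of level $1$. The letter $\tau$ sends $s$ to $s^*$, and sends each vertex of a positive level to its copy in the next level.

Vertices of levels at least $2$ carry all marks. On level $1$ the marks are placed as follows.

* The marks $h_k,h_{d_1},h_{d_2}$ are placed where the corresponding coordinate is nonnegative. The marks $h_{k^{-1}},h_{d_1^{-1}},h_{d_2^{-1}}$ are placed where it is nonpositive.
* The mark $p$ is placed at $(\varphi(s),0,i,j)$ for all $s\in R$ and $i,j\in\mathbb Z$. It is also placed at $(\varphi(s),n,i,j)$ whenever $a_n\in A\setminus J$ and $s\cdot a_n$ is defined in $\Gamma(S)$.
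* A state $q$ is placed at every defined vertex $s^*\cdot\alpha$, where $s\in R$ and $\alpha$ labels a possibly empty run from $q_{\rm in}$ to $q$. This is not circular, because $\alpha$ contains no states.

**Lemma 5.** *For $w\in\tilde A^*$, the restriction of $\bar w$ to the subset $R'\times\{0\}$ of level $1$ is exactly the partial map $s^*\mapsto(s\cdot w)^*$, where $s\in R$.*

*Proof.* The statement holds for the empty word. The codes preserve the $\mathbb Z^3$-coordinate, so the statement is preserved under inverses and products. It therefore suffices to consider $a\in A$.

If $s\cdot a=s'$, then $s^*\cdot\bar a=s'^*$ by construction. Conversely, $\bar a$ begins and ends with $p$. So a path labelled $\bar a$ that starts in $R'\times\{0\}$ runs from some $s^*$ to some $s'^*$, and $\varphi(s)\cdot\varphi(a)=\varphi(s')$.

If $a\in J$, Lemma 2(b) gives $s\cdot a=s'$. If $a=a_n\notin J$, the factor $k^npk^{-n}$ and the injectivity of $\varphi$ on $R$ show that $s\cdot a$ is defined. Injectivity then gives $s\cdot a=s'$. ∎

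We now check the relations. Relations (W1) and (W3) hold by construction.

The map $\tau$ is total and injective. Its image consists of the vertices $s^*$ and all levels at least $2$. These are exactly the vertices carrying $pz$. The two sides of $y\tau=f\tau y$ are undefined on level $0$ and agree on positive levels. So (W2) holds.

All of (W4) is immediate, except for $q_{\rm out}\le p$ on level $1$. Consider a vertex $s^*\cdot\alpha$, where $\alpha$ labels a run from $q_{\rm in}$ to $q_{\rm out}$. The placement of the marks $h_g$ forces $\alpha$ to be valid. By (5.1),
$$\alpha_\Sigma=\bar u\bar u^{-1}\pi,$$
where $u_S=v_S$ and $\pi p$ is a prefix of $\bar v$.

The letters of $\Sigma$ act independently of the last two coordinates. Hence $\alpha_\Sigma$ is readable at $s^*$, and its endpoint $s^*\cdot\pi$ differs from $s^*\cdot\alpha$ only in those coordinates. By Lemma 5, $s\cdot u$ is defined. Therefore $s\cdot v$ is defined, and $\bar v$ is readable at $s^*$. So $s^*\cdot\pi$ carries $p$, and hence so does $s^*\cdot\alpha$.

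We have constructed a model of $W$. By (5.4) and Lemma 5, $\iota(w)$ acts on level $0$ as $w$ acts on $R$. Since $R$ was arbitrary and $S$ acts faithfully on $\Gamma(S)$, the morphism $\iota$ is injective.

### 5.6. The group case

Suppose $T$ is a group. Since $\theta$ is pure, its fibres are the $\sigma$-classes of $W$. So $W$ is $F$-inverse, with $w^{\mathfrak m}=m(\theta(w))$. By (5.3), every $w^{\mathfrak m}$ has the form $rl^{-1}$ with $rr^{-1}=ll^{-1}=1$: take $r=\tau^i\hat t$ and $l=\tau^j$.

In any $F$-inverse monoid, an element of this form is greatest in its $\sigma$-class. Indeed, $r=rr^{-1}r^{\mathfrak m}=r^{\mathfrak m}$. If $\mu\mathrel\sigma rl^{-1}$, then $\mu l\mathrel\sigma r$, so $\mu l\le r$. Hence $\mu=\mu ll^{-1}\le rl^{-1}$.

Consequently every inverse monoid morphism from $W$ to an $F$-inverse monoid preserves ${}^{\mathfrak m}$. Thus $W$ has the universal property of the $F$-inverse monoid presented by (W1)–(W4). This completes the proof of Theorem C. ∎

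## 6. Proof of Theorem D

We use Higman's theorem [Hi] in the following form: a recursively presented group on finitely or countably many generators has a computable embedding in a finitely presented group. For countably many generators, one first applies the explicit two-generator embedding of Higman, Neumann and Neumann; see [LS, Theorems IV.3.1 and IV.7.1].

**Lemma 6.** *Let $S$ be a recursively presented $E$-unitary inverse monoid, or a recursively presented $F$-inverse monoid in the enriched signature, on at most countably many generators. Then $S$ embeds, in its own signature, in an $F$-inverse monoid that is finitely presented in both signatures.*

*Proof.* A word $w$ is trivial in $S/\sigma$ exactly when $w^2=w$ in $S$. So $S/\sigma$ is recursively presented and embeds computably in a finitely presented group $T$. The composite $\varphi:S\to T$ is pure.

In the $E$-unitary case, apply Theorem C with $J=\varnothing$. In the $F$-inverse case, let $A$ be an effective list of all enriched terms in the generators, and let $J$ consist of the terms of the form $v^{\mathfrak m}$. Then $S$ is recursively presented on $A$ as an inverse monoid, $\varphi$ is computable, and the letters of $J$ represent $\varphi$-greatest elements. Theorem C gives an embedding $\iota$ with
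$$\iota(s^{\mathfrak m})=m(\varphi(s),0)=\iota(s)^{\mathfrak m}\qquad(s\in S).\qquad ∎$$

**Construction of $U$.** List all finite presentations of $F$-inverse monoids effectively, on disjoint alphabets. Let $S_1,S_2,\dots$ be the monoids they define. Let $D\le\prod_iS_i$ be the subalgebra of sequences whose coordinates are almost all $1$.

The union of the alphabets generates $D$ in the enriched signature. The $i$th coordinate of a term is found by replacing the letters of all other alphabets by $1$. Equality of two terms thus reduces effectively to finitely many equalities in the $S_i$, so $D$ is recursively presented.

Let $U$ be the target given by Lemma 6 for $D$. It contains every finitely presented $F$-inverse monoid as a subalgebra.

**(2) ⇒ (4) ⇒ (3) ⇒ (2).** The first implication follows from Lemma 6 and the construction of $U$. The second holds because $U$ is $F$-inverse, hence $E$-unitary. For the third, equality of terms is r.e. in a finitely presented algebra of either variety, and therefore in each of its finitely generated subalgebras.

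**(1) ⇔ (2).** Every enriched term can be rewritten effectively as a word in $\tilde X$ and jumps $v^{\mathfrak m}$ with $v\in\tilde X^*$ [AKS]. So Section 4 applies in both signatures. By Step 4 there,
$$u_S=v_S\iff u_G=v_G,\quad\langle u\rangle\subseteq\langle v\rangle^{c_S},\quad\text{and}\quad\langle v\rangle\subseteq\langle u\rangle^{c_S}.$$
This proves (1) ⇒ (2). Conversely, $w_G=1$ is equivalent to $(w^2)_S=w_S$. By (4.1), $\langle v\rangle\subseteq\langle u\rangle^{c_S}$ is equivalent to $(vv^{-1}u)_S=u_S$. This proves (2) ⇒ (1). ∎

**Example.** Szakács showed that a free inverse monoid of finite positive rank is not finitely presented as an $F$-inverse monoid [Sz, §5]. By Theorem C it nevertheless embeds, preserving ${}^{\mathfrak m}$, in a finitely presented $F$-inverse monoid whose greatest group image is the direct product of the corresponding free group with $\mathbb Z^4$.
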